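\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title[Finite SAGBI bases and undecidability]{The existence of a term order
with a finite SAGBI basis is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\cone}{\operatorname{cone}}

\begin{document}

\begin{abstract}
  We prove that no algorithm decides whether a subalgebra of
  $\Q[x_1,\dots,x_n]$, given by finitely many generators, has a finite
  SAGBI basis for some term order. The problem remains undecidable if
  linear changes of variables are allowed, over any field of
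  characteristic zero. Both statements hold for a fixed number of
  variables and for homogeneous generators of a fixed degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field of characteristic zero, and let $A$ be a subalgebra
of $\K[x]:=\K[x_1,\dots,x_n]$. A \emph{form} is a homogeneous
polynomial. Once a term order $<$ is chosen, the initial monomials
$\init(f)$ of the non-zero elements of $A$ make up a monoid
$\init(A)$. A \emph{SAGBI basis} of $A$ is a subset of $A$ whose
initial monomials generate this monoid~\cite{KM,RS}. A finite SAGBI
basis plays for $A$ the role that a Gr\"obner basis plays for an ideal,
and it yields a flat degeneration of $A$ to a toric algebra. The same
definitions apply to the monomials in any basis $y_1,\dots,y_n$ of the
space of linear forms; we then speak of a SAGBI basis \emph{in the
coordinates} $y_1,\dots,y_n$.

A finitely generated algebra may have no finite SAGBI basis, and
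whether it has one depends on the term order and on the coordinates.
The problem of finding criteria for finiteness is raised
in~\cite[Chapter~11]{St}, and Thi\'ery and Thomass\'e~\cite{TT} phrase
it as the classification of the algebras having a finite SAGBI basis
for some term order. For permutation invariants the answer is known. It
is due to G\"obel~\cite{Go1} for the lexicographic order, and to
Kuroda~\cite{Ku1}, Reichstein~\cite{Re}, and Thi\'ery and
Thomass\'e~\cite{TT} in general.

\begin{thm}
  Whatever the term order, the invariant ring of a group of
  permutations of $x_1,\dots,x_n$ has a finite SAGBI basis exactly when
  the group is generated by transpositions.
\end{thm}

Other coordinates can give another answer, as they do for the
alternating groups~\cite{Go2}. This led Thi\'ery and Thomass\'e to ask
also for a classification in which the coordinates may be chosen
freely.

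For general subalgebras, Borovik, Duff and Shehu~\cite{BDS} give an
algorithm which decides whether a \emph{given} finite set is a SAGBI
basis for some term order. They point out that no algorithm is known
which decides whether the algebra it generates has a finite SAGBI basis
for some term order. Ilten and Wrobel~\cite{IW} ask for such an
algorithm for valuations on cones over rational curves, and Ilten and
Mokhtar~\cite{IM} obtain one in arithmetic genus two.

We show that there is no algorithm in general, whether the coordinates
are fixed or free.

\begin{thm}
  \label{thm.main}
  Let $\mathcal{E}\subseteq\N$ be recursively enumerable. There are
  integers $n$ and $D$, and an algorithm which computes from $r\in\N$ a
  finite set $F_r$ of forms of degree $D$ in $\Q[x_1,\dots,x_n]$, such
  that, for every field $\K$ of characteristic zero, the following are
  equivalent:
  \begin{enumerate}
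  \item[(i)] $r\in\mathcal{E}$;
  \item[(ii)] $\K[F_r]$ has a finite SAGBI basis for some term order;
  \item[(iii)] $\K[F_r]$ has a finite SAGBI basis for some term order
    in some coordinates.
  \end{enumerate}
  In particular, neither {\rm(ii)} nor {\rm(iii)} is a decidable
  property of a finite set of forms.
\end{thm}

Note that the theorem concerns the existence of a suitable term order.
It does not settle whether finiteness is decidable for a term order
prescribed in advance. Our algebras are not invariant rings, so the
classification of permutation groups in free coordinates is not settled
either.

In section~2, we study subalgebras defined by the vanishing of finitely
many derivations at points, and relate the finiteness of their SAGBI
bases to a single form, the \emph{lowest} one. In section~3, we show
that the lowest form of $\K[a,ab,bc,b+c+d]$ runs through an infinite
sequence $P_k$ as the term order varies. In section~4, we choose the
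derivations so that they impose Diophantine equations on the indices
$k$, and prove theorem~\ref{thm.main}.

\section{Convex cones and derivations}

We identify monomials with their exponent vectors, and write $\cone(A)$
for the convex cone spanned by $\init(A)$ in $\R^n$. We use the
following standard form of Gordan's lemma (see for
example~\cite[Section~3]{Ku2}). A submonoid $M$ of $\Z^n$ is finitely
generated if and only if its cone is spanned by finitely many vectors,
and this cone is then closed. For any $M$, every integer vector of the
cone has a positive multiple in $M$. Thus the existence of a finite
SAGBI basis depends only on $\cone(A)$. As in~\cite{Ku1,Re,TT}, the
obstruction will be that this cone is not closed.

A \emph{weight order} is a term order defined by a vector $w$ of
positive real weights which are linearly independent over $\Q$. We then
write $w(f)$ for the weight of $\init(f)$.

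\begin{lem}
  \label{lem.weight}
  If $A$ has a finite SAGBI basis for some term order, then it has one
  for some weight order.
\end{lem}
\begin{proof}
  Let $F$ be a finite SAGBI basis for $<$. Finitely many comparisons of
  monomials under $<$ can be reproduced by a weight order, so some
  weight order selects the same initial monomials in $F$. For each
  monomial of $\init_<(A)$, choose a product of elements of $F$ with
  that initial monomial. These products form a linear basis of $A$.
  Their initial monomials are distinct, and are the same for both
  orders. Hence the two initial monoids coincide.
\end{proof}

Let $R\subseteq\K[x]$ be an algebra generated by finitely many forms,
of transcendence degree at least two. A \emph{point} of $R$ is an
algebra homomorphism $f\mapsto f(p)$ from $R$ to $\K$. A
\emph{derivation at $p$} is a linear map $\delta\colon R\to\K$ such
that $\delta(fg)=f(p)\delta g+g(p)\delta f$. Let $\Pi$ be a finite
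non-empty set of points, and let $\Delta$ be a finite set of
derivations at points of $\Pi$. We denote by $R^\Delta$ the subalgebra
spanned by the forms of $R$ which are killed by every
$\delta\in\Delta$. (Conditions of this kind are studied, in one
variable, in~\cite{GLTU}.) Throughout this section we assume:
\begin{equation}
  \label{eq.U}
  \text{some form $U\in R^\Delta$ of positive degree vanishes at no
  point of $\Pi$.}
\end{equation}

\begin{lem}
  \label{lem.generation}
  There is a non-zero form $h$ with $hR\subseteq R^\Delta$. The algebra
  $R^\Delta$ is generated in degrees bounded in terms of $R$, $|\Pi|$
  and $\deg U$ only.
\end{lem}
\begin{proof}
  Let $f_1,\dots,f_l$ be forms of positive degree which generate $R$,
  and set
  \begin{displaymath}
    h_i:=\prod_{p\in\Pi}\bigl(f_i^{\deg U}-\lambda_{i,p}U^{\deg f_i}\bigr)^2,
  \end{displaymath}
  where the scalar $\lambda_{i,p}$ makes the corresponding factor
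  vanish at $p$. The ideal $H$ of $R$ generated by the $h_i$ lies in
  $R^\Delta$. Some $h_i$ is non-zero, since $R$ is not algebraic over
  $\K[U]$.

  The expression for $h_i$ is monic in $f_i$ of degree $2|\Pi|\deg U$.
  So $R$ is generated, as a module over $\K[U,h_1,\dots,h_l]$, by the
  finite set $L$ of monomials in the $f_i$ with all exponents less than
  $2|\Pi|\deg U$. Let $N$ be the largest degree of an element of $L$.
  The ideal $H$ is generated, as a module over the same ring, by the
  sets $h_iL$. Every form $f\in R$ is congruent modulo $H$ to $U^jf_0$,
  for some $j$ and some form $f_0$ of degree at most $N$. If
  $\delta\in\Delta$ is a derivation at $p$, then
  $\delta f=U(p)^j\delta f_0$. Therefore $R^\Delta$ is generated by
  $U$, the sets $h_iL$, and its forms of degree at most $N$.
\end{proof}

For a weight order, a non-constant form $g\in R$ is \emph{lowest} if
$w(g)/\deg g\leq w(f)/\deg f$ for every non-constant form $f\in R$. The
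limit argument in the next lemma appears in Kuroda's work~\cite{Ku2}.
The idea that singular points can obstruct finiteness by removing a
single extremal ray is used by Ilten and Wrobel for rational
curves~\cite{IW}.

\begin{lem}
  \label{lem.lowest}
  \leavevmode
  \begin{enumerate}
  \item[(a)] If $R^\Delta$ has a finite SAGBI basis for a term order,
    then every monomial of $\init(R)$ has a power in $\init(R^\Delta)$.
  \item[(b)] If $R^\Delta$ has a finite SAGBI basis for a weight order,
    then every lowest form of $R$ has a power in $R^\Delta$.
  \item[(c)] If, for a weight order, $R$ has a lowest form which lies
    in $R^\Delta$ and vanishes at no point of $\Pi$, then
    $\cone(R^\Delta)=\cone(R)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (a) Let $f\in R$ be non-zero, and let $h$ be as in
  lemma~\ref{lem.generation}. The exponent vector of $\init(hf^N)$,
  divided by $N$, lies in $\cone(R^\Delta)$ and tends to that of
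  $\init(f)$. The cone is closed, so it contains $\init(f)$.

  (b) Let $g$ be lowest. By (a), some form $F\in R^\Delta$ has the same
  initial term as a power $g^N$. If $F-g^N$ were non-zero, it would have
  the same degree as $g^N$ and a smaller weight. So $F=g^N$.

  (c) Let $g$ be such a lowest form, and let $f\in R$ be a non-constant
  form. After replacing both by powers, they have the same degree, and
  so $\init(f)\geq\init(g)$. In case of equality,
  $\init(f)\in\init(R^\Delta)$. Otherwise,
  \begin{displaymath}
    \prod_{p\in\Pi}\Bigl(f-\frac{f(p)}{g(p)}\,g\Bigr)^2
  \end{displaymath}
  lies in $R^\Delta$, and its initial monomial is a power of
  $\init(f)$.
\end{proof}

Our first use of this lemma is an algebra which determines its
coordinates. Given coordinates $y_1>\dots>y_n$, a \emph{triangular
change} replaces each $y_i$ by a non-zero multiple of $y_i$ plus a
linear combination of $y_{i+1},\dots,y_n$, and keeps the order on
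exponent vectors. Each new monomial is a non-zero multiple of the old
one plus smaller monomials, so the exponent vector of $\init(f)$ is
unchanged for every $f$.

Let $n\geq2$, let $e_1,\dots,e_n$ be the unit vectors of $\K^n$, and
let $\Delta_0$ consist of the derivations
$f\mapsto(\partial f/\partial x_j)(e_i)$, for $i\neq j$. The algebra
\begin{displaymath}
  C:=\K[x]^{\Delta_0}
\end{displaymath}
is spanned by the monomials which are not of the form $x_i^Nx_j$ with
$i\neq j$ and $N\geq0$. It satisfies~\eqref{eq.U} with
$U=x_1^2+\dots+x_n^2$.

\begin{lem}
  \label{lem.rigid}
  If $C$ has a finite SAGBI basis in the coordinates $y_1>\dots>y_n$,
  then a triangular change turns these coordinates into a permutation
  of $x_1,\dots,x_n$.
\end{lem}
\begin{proof}
  Suppose, by descending induction, that $y_{i+1},\dots,y_n$ are among
  the variables $x_j$. By lemma~\ref{lem.lowest}(a), some form $F\in C$
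  has initial term $y_i^N$, with $N\geq1$. Since $y_i^N$ is the smallest
  monomial of degree $N$ in $y_1,\dots,y_i$, every other monomial of $F$
  is divisible by one of $y_{i+1},\dots,y_n$. Setting these variables
  to zero turns $y_i$ into a non-zero linear form
  $\ell=\sum\ell_jx_j$ in the remaining variables, and $F$ into
  $\ell^N$. As $C$ is spanned by monomials, $\ell^N\in C$. This means
  that $N\ell_j^{N-1}\ell_{j'}=0$ for $j\neq j'$. So $\ell$ is a
  multiple of one variable.
\end{proof}

\section{An infinite sequence of lowest forms}

Let $a,b,c,d$ be variables, and set $z:=b+c+d$. For $m,n\in\Z$, let
$V_{m,n}$ be the subspace of $\K[b,c,d]$ spanned by the products
\begin{displaymath}
  b^ic^jz^l,\qquad i,j,l\in\N,\quad -m\leq i-j\leq n.
\end{displaymath}
We need the initial monomials, in the coordinates $b,c,d$, of all these
spaces at once. Take two more variables $u,v$, and set $\beta:=bv/u$
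and $\gamma:=cu/v$. Then
\begin{displaymath}
  V:=\bigoplus_{m,n\in\Z}V_{m,n}\,u^mv^n=\K[z,\beta,\gamma,u,v]
\end{displaymath}
is a polynomial ring in five generators. For a weight order on
$\K[b,c,d]$ and $0\neq f\in V_{m,n}$, put
$\init(fu^mv^n):=\init(f)u^mv^n$. These Laurent monomials
$b^ic^jd^lu^mv^n$ form a monoid $M\subseteq\Z^5$.

Define forms $R_j$ of degree $j$ by
\begin{displaymath}
  R_0:=1,\qquad R_1:=b+d,\qquad R_{j+2}:=zR_{j+1}-bcR_j,
\end{displaymath}
and let $R'_j$ be obtained from $R_j$ by exchanging $b$ and $c$. This
Chebyshev recurrence is also the one satisfied by the cluster variables
of the Kronecker quiver~\cite{SZ}. The identities
\begin{displaymath}
  bc=\beta\gamma,\qquad uR_1=zu-\gamma v,\qquad
  uvd=zuv-\beta u^2-\gamma v^2
\end{displaymath}
show that $V$ contains $uvd$ and all the $uR_j$.

By induction, $R_j\equiv b^j$ modulo $d$, and $R_j\equiv d(c+d)^{j-1}$
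modulo $b$ for $j\geq1$. Suppose that $c$ is the largest of $b,c,d$.
Then $\init(R_j)$ is the larger of $b^j$ and $c^{j-1}d$, for $j\geq1$.
Since $w(c)>w(b)$, there is a least $k\geq0$ with $c^kd>b^{k+1}$. We
call it the \emph{type} of the order. It satisfies
\begin{displaymath}
  \init(R_k)=b^k,\qquad\init(R_{k+1})=c^kd.
\end{displaymath}

\begin{prop}
  \label{prop.cone}
  For every weight order, the monoid $M$ is finitely generated. Its
  cone is spanned by the initial monomials of the following elements:
  \begin{enumerate}
  \item[(1)] $z,\beta,\gamma,u,v$, if $d$ is the largest of $b,c,d$;
  \item[(2)] $z,\beta,\gamma,u,v,uvd,uR_k,uR_{k+1}$, if $c$ is the
    largest and the type is $k$;
  \item[(3)] $z,\beta,\gamma,u,v,uvd,vR'_k,vR'_{k+1}$ for some $k$, if
    $b$ is the largest.
  \end{enumerate}
\end{prop}
\begin{proof}
  In case (1), the five generators of $V$ have multiplicatively
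  independent initial monomials, which therefore generate $M$. Case (3)
  follows from case (2) by exchanging $b$ with $c$ and $u$ with $v$. We
  prove (2) by comparing volumes, as in the theory of Newton--Okounkov
  bodies~\cite{KK}.

  Give $(i,j,l,m,n)\in\Z^5$ the degree $i+j+l+m+n$. The five generators
  of $V$ have degree $1$, so $M$ has exactly $\binom{N+5}{5}$ elements
  of degree at most $N$. By the \emph{volume} of a cone we mean $5!$
  times the Euclidean volume of its part of degree at most $1$. A cone
  with five generators has volume $|\det|$ divided by the product of
  their degrees.

  Let $M'$ be a finitely generated submonoid of $M$ which contains
  $\beta,\gamma,u,v,uvd$. It generates the group $\Z^5$, so it contains
  a translate of the set of all integer vectors of its cone
  (see~\cite[Section~1]{KK}). Counting elements of degree at most $N$,
  and letting $N$ grow, we see that this cone has volume at most $1$.
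  Let $\Gamma$ be the cone spanned by the eight monomials in (2). It
  suffices to show that $\Gamma$ has volume at least $1$, for then
  adjoining an element of $M$ outside $\Gamma$ would give a cone of
  volume greater than $1$.

  The map
  \begin{displaymath}
    (i,j,l,m,n)\longmapsto(n,\ k(m-l)-i,\ l)
  \end{displaymath}
  sends $\Z^5$ onto $\Z^3$. Its kernel has the basis $\init(z)=c$,
  $\init(uR_k)=b^ku$, of degrees $1$ and $k+1$. Write
  $\rho:=\init(uR_{k+1})=c^kdu$ and $\tau:=uvd$. The six remaining
  monomials have the following images and degrees.
  \begin{displaymath}
    \begin{array}{cccccc}
      \beta&\gamma&u&v&\rho&\tau\\ \hline
      (1,-k-1,0)&(-1,k,0)&(0,k,0)&(1,0,0)&(0,0,1)&(1,0,1)\\
      1&1&1&1&k+2&3
    \end{array}
  \end{displaymath}
  Consider the six subcones of $\Gamma$ spanned by $c$, $b^ku$ and one
  of the triples below.
  \begin{displaymath}
    \begin{array}{c|cccccc}
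      \text{triple}&\beta,\gamma,\rho&\gamma,\rho,\tau&\beta,\rho,\tau&
      \gamma,u,\tau&u,v,\tau&v,\beta,\tau\\ \hline
      |\det|&1&k&k+1&k&k&k+1
    \end{array}
  \end{displaymath}
  Their interiors are disjoint. Indeed, cut their images by the plane
  $l=1$, and draw the broken line made of the two half-lines from
  $(0,0)$ with directions $(-1,k)$ and $(1,-k-1)$. The first triple
  gives the convex sector bounded by this line, which lies on its left.
  The next two give the half-strips between the line and its translate
  by $(1,0)$. The last three give consecutive sectors with vertex
  $(1,0)$, on the right of the translate. (For $k=0$, three of these
  regions are degenerate, and the other three subdivide the lower
  half-plane.) Hence the volume of $\Gamma$ is at least
  \begin{displaymath}
    \frac{1}{k+1}\left(\frac{1}{k+2}+\frac{2k+1}{3(k+2)}+\frac{3k+1}{3}\right)=1.
    \qedhere
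  \end{displaymath}
\end{proof}

Now set
\begin{displaymath}
  E:=bc,\qquad Q:=a^2bd,\qquad P_0:=a,\qquad P_{k+1}:=abR_k,\qquad
  P'_k:=aR'_k,
\end{displaymath}
and let
\begin{displaymath}
  B:=\K[z,E,P_0,P_1]=\K[b+c+d,\ bc,\ a,\ ab]=\bigoplus_{n\geq0}a^nV_{0,n}.
\end{displaymath}
This is a polynomial ring in four generators, of degrees $1,2,1,2$. The
forms $P_k$ and $P'_k$ have degree $k+1$, and
\begin{equation}
  \label{eq.rec}
  \begin{gathered}
    P_{k+2}=zP_{k+1}-EP_k,\qquad P'_{k+2}=zP'_{k+1}-EP'_k,\\
    P'_0=P_0,\qquad P'_1=zP_0-P_1,\qquad Q=zP_0P_1-EP_0^2-P_1^2.
  \end{gathered}
\end{equation}
In particular, all these forms lie in $B$.

\begin{cor}
  \label{cor.lowest}
  \leavevmode
  \begin{enumerate}
  \item[(a)] For every weight order on $\K[a,b,c,d]$, one of $E$, $Q$,
    $P_k$, $P'_k$ $(k\in\N)$ is a lowest form of $B$.
  \item[(b)] For every even $k\in\N$, there is a non-empty open set of
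    positive weight vectors such that $P_k$ is a lowest form of $B$ for
    every weight order in this set.
  \end{enumerate}
\end{cor}
\begin{proof}
  (a) Renaming $v$ as $a$ identifies $B$ with the part of $V$ of degree
  $0$ in $u$. So every monomial of $\init(B)$ has a power which is the
  initial monomial of a product, of degree $0$ in $u$, of the elements
  listed in proposition~\ref{prop.cone}. Among those elements, $\beta$
  has degree $-1$ in $u$, and the others have degree $0$ or $1$. We pair
  each factor of degree $1$ with a factor $\beta$, and note that
  \begin{displaymath}
    \beta\gamma=E,\qquad\beta\cdot uvd=Q,\qquad\beta\cdot uR_j=P_{j+1}.
  \end{displaymath}
  Thus $\cone(B)$ is spanned by the initial monomials of $z$, $E$, and
  finitely many of $Q$, $P_j$, $P'_j$. Among these forms, one which
  minimizes $w/\deg$ is lowest. It is not $z$, since $w(E)/2<w(z)$.

  (b) The argument above gives the list $z,E,P_0,P_1$ in case (1), and
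  the list $z,E,Q,P_0,P_1,P_k,P_{k+1}$ in case (2) with type $k-1$.
  Adding a constant to all four weights changes neither the initial
  monomials of forms nor the comparisons between the ratios $w/\deg$,
  so we may allow negative weights.

  For $k=0$, give $a,b,c,d$ the weights $0,1,2,3$. Then $P_0$ has weight
  $0$, while $z,E,P_1$ have positive weights. For $k\geq2$, take
  \begin{displaymath}
    w(a)=k,\quad w(b)=-1,\quad w(c)=1+\tfrac1k,\quad
    w(d)=\tfrac12-(k-1)\bigl(2+\tfrac1k\bigr).
  \end{displaymath}
  Then $c$ is the largest of $b,c,d$, and the type is $k-1$, because
  \begin{displaymath}
    w(abc^{k-1}d)=\tfrac12>-1=w(ab^{k+1}),\qquad
    w(abc^{k-2}d)<0=w(ab^k).
  \end{displaymath}
  The form $P_k$ has weight $0$, while $z,E,Q,P_0,P_1,P_{k+1}$ have the
  positive weights $1+\frac1k$, $\frac1k$, $\frac12+\frac1k$, $k$,
  $k-1$, $\frac12$. All the inequalities used are strict, so they
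  persist for nearby weights.
\end{proof}

\section{Undecidability}

A \emph{reciprocal system} is a finite set of equations
\begin{equation}
  \label{eq.system}
  \sum_{i=1}^s\Bigl(\alpha_i\,\xi_i+\frac{\alpha'_i}{\xi_i}\Bigr)=0,
  \qquad\alpha_i,\alpha'_i\in\Z.
\end{equation}
By a \emph{solution} we always mean a solution in odd positive integers
$\xi_1,\dots,\xi_s$.

\begin{lem}
  \label{lem.dioph}
  Let $\mathcal{E}\subseteq\N$ be recursively enumerable. There are an
  integer $s\geq3$ and a computable sequence of reciprocal systems
  $S_r$ in $s$ unknowns, such that $S_r$ has a solution if and only if
  $r\in\mathcal{E}$.
\end{lem}
\begin{proof}
  By the theorem of Davis, Putnam, Robinson and
  Matiyasevich~\cite{Ma}, there is a polynomial $\Phi$ with integer
  coefficients such that $r\in\mathcal{E}$ if and only if
  $\Phi(r,m_1,\dots,m_l)=0$ is solvable in $\N$. Move the negative
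  terms to the other side, introduce unknowns for the intermediate
  results, and express products through $(m+m')^2=m^2+m'^2+2mm'$. This
  gives an equivalent system over $\N$ made of equations
  \begin{displaymath}
    m=j\quad(j\in\N\text{ a constant}),\qquad m+m'=m'',\qquad m'=m^2,
  \end{displaymath}
  in which $r$ occurs only as one of the constants.

  Take an unknown $\varepsilon$ with the equation
  $\varepsilon-1/\varepsilon=0$, so that $\varepsilon=1$. Represent each
  $m$ by $\xi=2m+1$. The first two kinds of equations become
  $\xi=(2j+1)\varepsilon$ and $\xi+\xi'=\xi''+\varepsilon$. For the
  third, we use the classical way of expressing squares through
  reciprocals. With two new unknowns $\eta$ and $\zeta$, impose
  \begin{displaymath}
    \eta=\xi+2\varepsilon,\qquad\frac1\xi-\frac1\eta=\frac2\zeta,\qquad
    \zeta=2\xi'+4\xi-3\varepsilon.
  \end{displaymath}
  The first two equations define the odd positive integers $\eta=2m+3$
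  and $\zeta=\xi\eta=4m^2+8m+3$. The last one reads $\zeta=4m'+8m+3$,
  that is, $m'=m^2$. Unused unknowns may be added to make $s\geq3$.
\end{proof}

We next choose derivations of $B$. A point of $B$, or a derivation at a
point, is specified by arbitrary values on $(z,E,P_0,P_1)$. Take the
points
\begin{displaymath}
  p:=(2,1,1,1),\qquad q:=(0,-1,3,1),
\end{displaymath}
the derivation $\theta:=(0,0,0,1)$ at $q$, and the three derivations
\begin{displaymath}
  \sigma:=(1,1,0,0),\qquad\mu:=(0,0,1,1),\qquad\nu:=(2,0,1,4)
\end{displaymath}
at $p$. By~\eqref{eq.rec}, the sequences $P_k(q)$, $P'_k(q)$ and
$\theta P_k$ have period two, and begin with $(3,1)$, $(3,-1)$ and
$(0,1)$. Moreover $Q(q)=8$ and $\theta Q=-2$. Hence:
\begin{equation}
  \label{eq.q}
  \begin{gathered}
    \text{none of $E,Q,P_k,P'_k$ vanishes at $q$;}\\
    \text{$\theta Q\neq0$;\qquad $\theta P_k=0$ if and only if $k$ is even.}
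  \end{gathered}
\end{equation}
At $p$, all of $E,P_k,P'_k$ take the value $1$. So a derivation
$\delta$ at $p$ satisfies
$\delta P_{k+2}-2\,\delta P_{k+1}+\delta P_k=\delta z-\delta E$, and
likewise for the $P'_k$. Hence:
\begin{equation}
  \label{eq.p}
  \sigma E=1,\quad\sigma P'_k=k,\quad\sigma P_k=0,\quad
  \mu P_k=1,\quad\nu P_k=(k+1)^2.
\end{equation}
Finally, consider the form of degree $4$
\begin{displaymath}
  Z:=z^2(5z^2+8zP_0-24E-16P_1)+(z-2P_0)^4.
\end{displaymath}
Its value at $p$ is $-16$, its gradient at $p$ is $(96,-96,64,-64)$,
and its value at $q$ is $6^4$. It is killed by $\sigma$, $\mu$, $\nu$
and $\theta$.

Let $S$ be a reciprocal system in $s\geq3$ unknowns. From now on,
$\K[x]$ is the polynomial ring in $s$ blocks of variables
$a_i,b_i,c_i,d_i$, and an exponent $(i)$ denotes a copy in the $i$-th
block. Let $B_m$ be the part of $B$ of degree $m$, and consider the
Segre product
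\begin{displaymath}
  T:=\bigoplus_{m\geq0}T_m\subseteq\K[x],\qquad
  T_m:=B_m^{(1)}\otimes\dots\otimes B_m^{(s)}.
\end{displaymath}
It is generated by finitely many forms. We still write $p$ and $q$ for
the points $(p,\dots,p)$ and $(q,\dots,q)$ of $T$, and we write
$\theta_i,\sigma_i,\mu_i,\nu_i$ for the derivations at these points
which act on the $i$-th factor. Let $\Delta_S$ consist of all the
$\theta_i$, all the $\sigma_i$, and one derivation
\begin{displaymath}
  \sum_{i=1}^s(\alpha_i\nu_i+\alpha'_i\mu_i)
\end{displaymath}
for each equation~\eqref{eq.system} of $S$. Condition~\eqref{eq.U}
holds with $U=Z^{(1)}\cdots Z^{(s)}$.

\begin{prop}
  \label{prop.segre}
  \leavevmode
  \begin{enumerate}
  \item[(a)] If $T^{\Delta_S}$ has a finite SAGBI basis for some term
    order, then $S$ has a solution.
  \item[(b)] If $S$ has a solution, then
    $\cone(T^{\Delta_S})=\cone(T)$ for some weight order.
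  \end{enumerate}
\end{prop}
\begin{proof}
  Fix a weight order. The initial monomials of $T_m$ are the products
  of those of the $B_m^{(i)}$, as one sees by taking in each factor a
  basis with distinct initial monomials. So if $g_i$ is a lowest form
  of $B^{(i)}$, and $m$ is a positive common multiple of the degrees of
  the $g_i$, then
  \begin{displaymath}
    g:=\prod_{i=1}^s g_i^{\,m/\deg g_i}
  \end{displaymath}
  is a lowest form of $T$. When $g_i=P_{k_i}^{(i)}$ for all $i$, put
  $\xi_i:=k_i+1=\deg g_i$. Then~\eqref{eq.p} gives
  \begin{equation}
    \label{eq.key}
    \sum_{i=1}^s(\alpha_i\nu_i+\alpha'_i\mu_i)\,g
    =m\sum_{i=1}^s\Bigl(\alpha_i\,\xi_i+\frac{\alpha'_i}{\xi_i}\Bigr).
  \end{equation}

  (a) By lemma~\ref{lem.weight}, we may assume that the order is a
  weight order. Choose the $g_i$ as in corollary~\ref{cor.lowest}(a). By
  lemma~\ref{lem.lowest}(b), we have $g\in T^{\Delta_S}$ for a suitable
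  $m$. No $g_i$ vanishes at $q$, so $\theta_ig=0$ implies
  $\theta g_i=0$. By~\eqref{eq.q}, $g_i$ is neither $Q$ nor a $P_k$ with
  $k$ odd. Consequently all the $g_i$ take the value $1$ at $p$, and
  $\sigma_ig=0$ implies $\sigma g_i=0$. By~\eqref{eq.p}, $g_i$ is
  neither $E$ nor a $P'_k$ with $k\geq1$. Thus $g_i=P^{(i)}_{k_i}$ with
  $k_i$ even, and~\eqref{eq.key} shows that $(\xi_1,\dots,\xi_s)$ is a
  solution of $S$.

  (b) Let $(\xi_1,\dots,\xi_s)$ be a solution, and put $k_i:=\xi_i-1$.
  By corollary~\ref{cor.lowest}(b), there is a weight order on $\K[x]$
  for which $g_i:=P^{(i)}_{k_i}$ is lowest in $B^{(i)}$ for all $i$. By
  \eqref{eq.q}, \eqref{eq.p} and~\eqref{eq.key}, the form $g$ lies in
  $T^{\Delta_S}$ and vanishes neither at $p$ nor at $q$. We conclude by
  lemma~\ref{lem.lowest}(c).
\end{proof}

To rule out other coordinates, we join $T^{\Delta_S}$ to the algebra
$C\subseteq\K[x]$ of lemma~\ref{lem.rigid}. For $m\in\N$, let
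$J_m\subseteq\K[a,b,c,d]$ be spanned by the forms of degree $m+e$ in
$a^hV_{e,h+e}$, for all $e,h\in\N$. Multiplication by $b$, $c$ or $z$
changes the quantity $i-j$ in the definition of $V_{m,n}$ by at most
one. It follows that the $J_m$ are ideals, and that
\begin{displaymath}
  \K[a,b,c,d]=J_0\supseteq J_1\supseteq J_2\supseteq\cdots,\qquad
  J_mJ_{m'}\subseteq J_{m+m'}.
\end{displaymath}
The ideal $J_m$ is zero in degrees less than $m$, and its part of
degree $m$ is $B_m$. With one more variable $t$, let
\begin{displaymath}
  W:=\bigoplus_{m\geq0}t^m\,J_m^{(1)}\otimes\dots\otimes J_m^{(s)}
  \subseteq\K[x,t].
\end{displaymath}

\begin{lem}
  \label{lem.W}
  The algebra $W$ has a finite SAGBI basis for every weight order.
\end{lem}
\begin{proof}
  A monomial of degree $m$ in $t$ lies in $\init(W)$ if and only if its
  part $a^hb^ic^jd^l$ in each block satisfies
  \begin{displaymath}
    e:=h+i+j+l-m\geq0\qquad\text{and}\qquad(i,j,l,e,h+e)\in M.
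  \end{displaymath}
  Here $M$ is the monoid attached to the order on that block. By
  proposition~\ref{prop.cone}, replacing each $M$ by its cone in these
  conditions defines a rational polyhedral subcone of the positive
  orthant. Every integer vector of this subcone has a positive multiple
  in $\init(W)$, so the subcone is $\cone(W)$.
\end{proof}

The algebra $W$ carries two gradings with values in $\N$: the degree in
$t$, and the \emph{excess} $\deg_x-s\deg_t$. Their parts of degree zero
are $\K[x]$ and $\bigoplus t^mT_m\cong T$. The projections onto these
parts are algebra homomorphisms $\pi_0\colon W\to\K[x]$ and
$\pi_1\colon W\to T$. Set
\begin{displaymath}
  A_S:=W^\Delta,\qquad\text{where}\quad
  \Delta:=\{\delta\circ\pi_0,\ \delta\in\Delta_0\}\cup
  \{\delta\circ\pi_1,\ \delta\in\Delta_S\}.
\end{displaymath}
Explicitly, $A_S$ is the bigraded algebra
\begin{equation}
  \label{eq.A}
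  A_S=C+\bigoplus_{m\geq0}t^m\,(T_m\cap T^{\Delta_S})+I,
\end{equation}
where $I$ is the sum of the components of $W$ with positive degree in
$t$ and positive excess.

\begin{prop}
  \label{prop.A}
  The following are equivalent:
  \begin{enumerate}
  \item[(i)] $S$ has a solution;
  \item[(ii)] $A_S$ has a finite SAGBI basis for some term order;
  \item[(iii)] $A_S$ has a finite SAGBI basis for some term order in
    some coordinates.
  \end{enumerate}
\end{prop}
\begin{proof}
  Assume (i). Take the weight order of
  proposition~\ref{prop.segre}(b), and extend it to a weight order on
  $\K[x,t]$. Every monomial of $\init(W)$ is $\init(f)$ for some
  bihomogeneous $f\in W$. If $f$ has degree $0$ in $t$, then
  $\init(f)^2\in C$. If $f$ has excess $0$, then a power of $\init(f)$
  lies in $\init(A_S)$, by the choice of the order. Otherwise $f\in I$.
  So $\cone(A_S)=\cone(W)$, and (ii) follows from lemma~\ref{lem.W}.

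  Assume (ii). The monomials of excess $0$ in $\init(A_S)$ form a
  finitely generated monoid, since they are the products of the
  generators of excess $0$. By~\eqref{eq.A}, this monoid is isomorphic
  to $\init(T^{\Delta_S})$. So (i) follows from
  proposition~\ref{prop.segre}(a).

  It remains to prove that (iii) implies (ii). We first claim that, for
  every linear form $\ell\in\K[x]$, the automorphism $t\mapsto t+\ell$
  of $\K[x,t]$ preserves $A_S$. It fixes $C$. Let $t^mf\in A_S$, with
  $f\in\K[x]$ and $m\geq1$. For $0<j<m$, the element $t^{m-j}\ell^jf$
  lies in $I$, because the $J_m$ are decreasing ideals. The element
  $\ell^mf$ lies in $C$, because each of its monomials involves a
  variable from each of the $s\geq3$ blocks. So $(t+\ell)^mf\in A_S$.
  The same applies to $-\ell$, which proves the claim.

  Now let $A_S$ have a finite SAGBI basis in the coordinates
  $y_1>\dots>y_{4s+1}$. Let $y_j$ be the smallest coordinate which
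  involves $t$. After a triangular change, $y_j=t-\ell$ with
  $\ell\in\K[x]$, and all the other coordinates lie in $\K[x]$. By the
  claim, we may assume that $y_j=t$. The monomials of degree $0$ in $t$
  in $\init(A_S)$ form a finitely generated monoid, which is $\init(C)$
  by~\eqref{eq.A}. By lemma~\ref{lem.rigid}, a further triangular
  change turns the $y_i$ with $i\neq j$ into a permutation of the
  variables of $\K[x]$. This gives (ii).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm.main}]
  Take $s$ and the systems $S_r$ from lemma~\ref{lem.dioph}, and put
  $n:=4s+1$. The algebra $W$ and the points which carry the derivations
  of $\Delta$ do not depend on $r$. For every $r$,
  condition~\eqref{eq.U} holds with
  \begin{displaymath}
    U=t^4Z^{(1)}\cdots Z^{(s)}+
    \sum_{i=1}^s\bigl(a_i^{4s+4}+b_i^{4s+4}+c_i^{4s+4}+d_i^{4s+4}\bigr).
  \end{displaymath}
  The whole construction is defined over $\Q$ and commutes with
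  extension of scalars. By lemma~\ref{lem.generation}, there is thus an
  integer $N$, independent of $r$ and $\K$, such that $A_{S_r}$ is
  generated in degrees at most $N$.

  Let $D:=N\cdot N!$, and let $F_r$ be a basis over $\Q$ of the forms
  of degree $D$ in $A_{S_r}$. It is computed from $r$ by linear
  algebra. Consider a product of generators of total degree $jD$, with
  $j\geq2$. Group its factors of equal degree into packets of degree
  $N!$. The factors left over have total degree less than $D$, so there
  are at least $N$ packets, and a subproduct of degree $D$ splits off.
  Hence $\K[F_r]$ contains all the forms of $A_{S_r}$ whose degree is a
  multiple of $D$. These two algebras therefore have the same cone, for
  every term order and in all coordinates. The theorem now follows from
  proposition~\ref{prop.A}; for the last assertion, take a
  non-recursive set $\mathcal{E}$.
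\end{proof}

\section{Conclusion}

For a finite set $F$ of forms with rational coefficients and an integer
$N$, one can decide whether $\Q[F]$ has a SAGBI basis in degrees at
most $N$ for some term order. Indeed, term orders induce finitely many
orderings of the monomials of degree at most $N$, and these can be
listed by linear programming. For each of them, one takes a basis of
$\Q[F]$ in degrees at most $N$ with distinct initial monomials, and
applies the criterion of~\cite{RS}. Together with
theorem~\ref{thm.main}, this has two consequences. The existence of a
term order with a finite SAGBI basis is exactly as hard as the halting
problem. And when such an order exists, no computable function of $F$
bounds the least $N$ that works, even if the number of variables and
the degree of $F$ are fixed (and large enough).

The algebras responsible for this are close to being toric. If each
$d_i$ is replaced by $z^{(i)}$, then $W$ becomes a normal monomial
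algebra, and $A_S$ has bounded codimension in $W$ in each degree. For
every weight order, the closure of $\cone(A_S)$ is the rational
polyhedral cone $\cone(W)$. All the difficulty lies in whether an
extremal ray, which moves with the order, belongs to the cone itself.

The construction needs characteristic zero, since a derivation kills
all $p$-th powers in characteristic $p$. It also needs the freedom to
vary the term order, since it is the order that encodes the solution of
the Diophantine equation. We do not know whether undecidability
persists in positive characteristic, or for a single term order such as
the lexicographic one.

\end{document}
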